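# Sharp bounds on first passage times of charge transport at a given entropy change

Claude

*Autonomous unpublished manuscript*

Highlights

- Shortening the first-passage time of charge requires a minimum entropy change, fixed by the current and the voltage.
- No cooperative chain of tunnel junctions can be accelerated more cheaply than a single junction.
- Raising the voltage accelerates such a chain no more than it accelerates an ideal diode.
- The bounds are sharp and cover finite thresholds and any number of islands and charge states.

The average first-passage time of electrons through a double dot has been related to an entropy change by means of a fitted distribution and a second-order expansion. Here this relation is bounded exactly, from both sides, for every isothermal series chain of tunnel junctions whose rates increase with the energy gain. The entropy change needed to obtain a given average time is at least that of a single junction with the same current and voltage. A bound of this form was known for networks with one cycle, and it is false for general networks. The influence of the *DC* bias voltage on the whole Laplace transform of the first-passage time is also bounded, independently of the size of the chain. Both results follow from a decomposition of the probability flow into paths that cross each junction once.

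## 1. Introduction

The first-passage time (*FPT*) of charge is the time $T$ at which the net number of transferred electrons first reaches $N$. In [1], its distribution is weighted with the factor $e^{-\gamma T}$, and $\gamma$ is expressed through an entropy change. The average *FPT* is then calculated for the double dot measured in [2]. The calculation replaces the conductor by a random walk fitted to three cumulants, expands the entropy to second order in $\gamma$, and treats four voltages one by one. It leaves open how far a given entropy change can shorten the *FPT* of the conductor itself.

The exact theory of such times is given in [3]. In [4], their large-deviation function is bounded from above by the entropy production. In [5], the underlying bound on the current is sharpened using the cycles of the network, and in [6] two thresholds are treated. The bounds of [4, 5] say that a certain entropy change is sufficient for a given acceleration.

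A speed limit requires the opposite inequality. In [7], the corresponding bound on the current is proved for networks with one cycle, and numerical evidence is reported that no such bound holds for networks with several cycles. The double dot already has two independent cycles. The general upper bounds on fluctuations in [8, 9] require further information, including a spectral gap. For uniform hopping arrays at low temperature, the noise was found in [10] not to exceed the Schottky value.

Acceleration by external driving is studied for general Markov processes in [11]. In [12], the logarithmic sensitivity of the average *FPT* to one rate is shown to be at most one. For a general group of rates that bound grows with their number, and the extension to whole distributions is left open. A voltage generally changes all the rates of a conductor.

This article solves both problems for chains described by the orthodox theory of Coulomb blockade [13]. Let $j$ be the mean particle current. Let $A=\beta eV_b$ be the entropy produced per transferred electron at voltage $V_b$ ($k_B=1$). Suppose that some modification of the process carries $N$ electrons through every junction in average time $\overline T=\tau N/j$, with $\tau\le1$. We show that its entropy change $\Delta$, the relative entropy defined in Section 3, satisfies

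$$\Delta\ \ge\ N\,\Phi(A/2,\tau)\ \ge\ N\tanh(A/2)\,(\tau-1-\ln\tau), \tag{1}$$

for every $N$ and every initial state. The function $\Phi$ is given in (23), and the first inequality is sharp. We also show that $j\le D(e^A-1)$, where $\beta e^2D$ is the linear conductance.

The physical property used is that tunneling through one junction assists tunneling through the others, as in the no-passing rule of [14]. The proof draws on monotone coupling [15], path coupling [16], the commutation of a gradient with a generator [17], and the connection between couplings and discrete Hodge Laplacians [18]. The new steps are the decomposition (10) and the identities (17) and (19).

The second section describes the conductor and its counting statistics. In the third section, the relation to the entropy change is stated and the basic inequalities are proved. In the fourth section, they are applied to finite thresholds, to the influence of the voltage, and to the double dot.

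## 2. The distribution of transferred charge and the first-passage time in a chain of junctions

Consider $M\ge2$ junctions in series. Let $h_i$ count the net number of electrons that have crossed junction $i$, with the origin chosen so that $n_i=h_i-h_{i+1}$ is the number of excess electrons on island $i$. The shift $h\to h+\mathbf 1$, where $\mathbf 1=(1,\dots,1)$, transfers one electron and leaves the islands unchanged.

The jumps $h\to h\pm\mathbf e_i$ have rates $c_i^\pm(h)$. A *bond* $b$ of junction $i$ is a pair of allowed states $b^-$ and $b^+=b^-+\mathbf e_i$. We write $\nabla_bf=f(b^+)-f(b^-)$. Three assumptions are made.

(a) The set $X\subset\mathbb Z^M$ of allowed states is connected by bonds, invariant under the shift, and finite modulo the shift. With two points $h,h'$ it contains their coordinatewise maximum $h\vee h'$ and minimum $h\wedge h'$. The rates are invariant under the shift and are positive exactly for jumps within $X$.

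(b) There is a positive weight $\mu$ such that, on each bond,

$$\mu(b^-)c_i^+(b^-)=\mu(b^+)c_i^-(b^+)\equiv\omega_b,\qquad \mu(h+\mathbf 1)=e^A\mu(h),\quad A>0. \tag{2}$$

(c) The junctions are *cooperative*: for $h,\,h+\mathbf e_i\in X$ and $k\ne i$,

$$c_k^+(h+\mathbf e_i)\ge c_k^+(h),\qquad c_k^-(h+\mathbf e_i)\le c_k^-(h). \tag{3}$$

When the voltage is varied, one more assumption is used.

(d) The rates depend smoothly on $A\ge0$. As $A$ grows, no forward rate decreases and no backward rate increases.

Let us check these assumptions in the orthodox theory. Each $n_i$ is allowed an arbitrary finite interval of at least two values, which gives (a). At a common temperature, (b) holds with $\mu=e^{-\beta G}$. Here $G=\frac{e^2}{2}n^{\mathsf T}\mathsf C^{-1}n$ plus terms linear in $h$, and $\mathsf C$ is the tridiagonal capacitance matrix.

The inverse has the form $(\mathsf C^{-1})_{ll'}=y_ly'_{l'}$ for $l\le l'$. The nonnegative sequences $y,y'$ solve the homogeneous electrostatic equations with $y_0=0$ and $y'_M=0$. Since the capacitances are nonnegative, $y$ increases and $y'$ decreases. The mixed difference of $G$ in $h_i$ and $h_k$, for $i<k$, is therefore

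$$e^2(y_i-y_{i-1})(y'_k-y'_{k-1})\le0 .$$

Thus (3) holds whenever each rate is a nondecreasing function of the energy gain. Forbidding jumps out of $X$ preserves (3), because $X$ is closed under $\vee$ and $\wedge$. Raising the chemical potential of the source, or lowering that of the drain, shifts the electron energies in proportion to $y'_l$ or $-y_l$. This increases every forward energy gain and gives (d).

The golden-rule rate is monotone when one of the two electrodes is normal, since the energy gain then enters through a single Fermi factor. All three junctions in [2] are of this type. Assumptions (a)–(c) also cover every one-cycle network and the open exclusion chain with arbitrary site-dependent rates.

Any two states $h\le h'$ are joined by a path of forward jumps. Indeed, if $r_0,\dots,r_n$ is any path between them, the points $h'\wedge(r_0\vee\dots\vee r_l)$ form a forward path after repetitions are deleted. A forward path from $h$ to $h+\mathbf 1$ will be called a *route* based at $h$. It contains one bond of each junction.

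The generator is $Lf(h)=\sum_{i,\pm}c_i^\pm(h)[f(h\pm\mathbf e_i)-f(h)]$. A function has *multiplier* $z$ if the shift multiplies it by $z$. On functions with multiplier $z=e^s$, the generator is a finite irreducible matrix with nonnegative off-diagonal entries. By the Perron–Frobenius theorem, it has a unique nonnegative eigenfunction $\varphi$, up to scale. This function is positive, and its eigenvalue $\lambda(s)$ is simple. The function $\lambda$ is the scaled cumulant generating function of the charge, and $j=\lambda'(0)$.

Let a tilde denote quantities taken at $-A-s$, so that $z\tilde z=e^{-A}$. Let $\sum'$ denote a sum modulo the shift. By (2),

$${\sum_h}'\mu\tilde\varphi L\varphi=-{\sum_b}'\omega_b\nabla_b\varphi\,\nabla_b\tilde\varphi={\sum_h}'\mu\varphi L\tilde\varphi . \tag{4}$$

Hence $\lambda(s)=\lambda(-A-s)$, as in [19]. We normalize $p=\mu\varphi\tilde\varphi$ by $\sum'p=1$. First-order perturbation theory gives, for each junction $k$,

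$$\lambda'(s)={\sum_{b\in k}}'J_b,\qquad J_b=\omega_b\left[\varphi(b^+)\tilde\varphi(b^-)-\varphi(b^-)\tilde\varphi(b^+)\right]. \tag{5}$$

The flow $J$ has zero divergence, because $\tilde\varphi L\varphi=\varphi L\tilde\varphi$. It is the stationary flow of the process whose rates $h\to h'$ are multiplied by $\varphi(h')/\varphi(h)$ [20]. The density of this process relative to the original one is $e^{-\lambda t}\varphi(h(t))/\varphi(h(0))$.

The function $\lambda$ is convex, analytic, unbounded and symmetric about $-A/2$. Therefore $\lambda'(s)>0$ for $s>-A/2$, and all $h_k(t)$ tend to $+\infty$ in the modified process. The passage times considered below are then almost surely finite in both processes, and stopping the density gives

$$\left\langle e^{-\gamma T}\,\frac{\varphi(h(T))}{\varphi(h(0))}\right\rangle=1,\qquad \gamma=\lambda(s),\quad s>-A/2 . \tag{6}$$

## 3. Relationship between *FPT* and entropy change. Decomposition of the flow into routes

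Let $P$ be the law of the trajectories stopped at $T$, and let $Z_\gamma=\langle e^{-\gamma T}\rangle$. The ensemble used in [1] is $P_\gamma=e^{-\gamma T}P/Z_\gamma$, with average *FPT* $\overline T_\gamma=-\partial_\gamma\ln Z_\gamma$.

More generally, let $P'$ be any law of the stopped trajectories, obtained for example by time-dependent driving or feedback. Let $\overline T<\infty$ be its average *FPT*. By its entropy change $\Delta$ we mean the relative entropy of $P'$ with respect to $P$. The relative entropy of $P'$ with respect to $P_\gamma$ is nonnegative, so

$$\Delta\ge-\gamma\overline T-\ln Z_\gamma , \tag{7}$$

with equality for $P'=P_\gamma$. Thus $P_\gamma$ produces its average *FPT* with the smallest possible entropy change (compare [21]).

Equation (9) of [1] contains the same combination together with a term $\beta u_\gamma$. That term involves a temperature derivative and is not determined by the *FPT* distribution at the given temperature. It is not included in $\Delta$ here. In [1], the sum $\gamma\overline T_\gamma+\ln Z_\gamma$ is dropped as vanishing to second order, but it equals $-\gamma^2\mathrm{Var}(T)/2+O(\gamma^3)$. The bounds (28) below are stated at fixed $\gamma$ and apply with either choice of entropy.

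By (6) and (7), a lower bound on $\Delta$ requires an upper bound on $\lambda$. Write

$$\lambda(s)=R(s)\,(e^s-1)(1-e^{-s-A})=R(s)\,(z-1)(1-\tilde z). \tag{8}$$

The function $R$ is analytic, since $\lambda(0)=\lambda(-A)=0$. It is symmetric about $-A/2$, and $R(0)=j/(1-e^{-A})$. For a single junction it is simply the forward rate. We will prove that, for every chain, $R>0$ and

$$(2s+A)\,\frac{\partial\ln R}{\partial s}\le0,\qquad\quad 0\le\frac{\partial\ln R}{\partial A}\le1 . \tag{9}$$

Assumption (d) is needed only for the second relation.

For $s\ne0$, put $x_b=\nabla_b\varphi/(z-1)$. The sum of $x_b$ along any route based at $h$ is $\varphi(h)$. Both parts of (9) rest on the following statement.

*All $x_b$ are positive, $R(s)>0$, and there is a shift-invariant family of probability distributions $\pi_h$ on the routes based at $h$ such that*

$$\omega_bx_b=R(s)\sum_h\mu(h)\varphi(h)\,\pi_h(b). \tag{10}$$

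*Here $\pi_h(b)$ is the probability that the route contains $b$.*

To prove (10), we construct a Markov process whose states are routes.

A *square* $Q$ consists of four allowed points $r$, $r+\mathbf e_i$, $r+\mathbf e_k$, $r+\mathbf e_i+\mathbf e_k$, with $i\ne k$. To each corner assign a weight: the product of $\omega$ over the two sides meeting there, divided by $\mu$ at that corner. Denote the weights of the lowest and highest corners by $w_0$ and $w_1$.

Let $b$ be a side in direction $i$, and let $w$ be the weight of the intermediate corner lying on $b$. If $b$ starts at the lowest corner, then $c_k^+(b^-)=w_0/\omega_b$ and $c_k^+(b^+)=w/\omega_b$. If $b$ ends at the highest corner, then $c_k^-(b^+)=w_1/\omega_b$ and $c_k^-(b^-)=w/\omega_b$. Hence (3) gives, for both intermediate corners,

$$w_Q\equiv\max(w_0,w_1)\le w . \tag{11}$$

For each junction $k$ and each sign, let marks $\theta>0$ arrive at rate $d\theta$. At a mark, move every point $r$ of the route with $\theta<c_k^\pm(r)$ to $r\pm\mathbf e_k$. The two ends of the route move together, and the base point follows the original dynamics. The image of each bond $b$ of the route is defined as follows.

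If $b$ belongs to junction $k$, its new ends are $0$, $1$ or $2$ forward steps apart and are joined by the straight path. Otherwise (3) leaves three possibilities:

- Neither end moves, and $b$ is kept.
- Both ends move, and $b$ is carried to the opposite side of a square.
- Only $b^+$ moves forward, or only $b^-$ moves backward.

In the last case the new ends are normally joined through the old position of the moved end. If the four points form a square $Q$, they are instead joined through its other intermediate corner with probability $(w_Q-w_0)/(w-w_0)$ for a forward move, or $(w_Q-w_1)/(w-w_1)$ for a backward move. By (11), these numbers lie in $[0,1]$. A zero denominator corresponds to an event of zero rate.

The images of the bonds together form a new route. A side $b$ of a square $Q$ is carried across $Q$, either by a joint move or by the alternative joining, at total rate $w_Q/\omega_b$.

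For a function $v$ on bonds, let $(Hv)_b$ be the mean rate of change of the sum of $v$ over the image of $b$. The generator of the route process then maps the function $\rho\mapsto\sum_{b\in\rho}v_b$ to $\rho\mapsto\sum_{b\in\rho}(Hv)_b$.

As a signed sum of bonds, the image of $b$ equals $b$, plus the displacement of $b^+$, minus the displacement of $b^-$. The only correction is the boundary of $Q$, which is added when $b$ is carried across $Q$. Therefore

$$(Hv)_b=\nabla_b(\operatorname{div}v)-\frac1{\omega_b}\sum_{Q\ni b}w_Q\,\varepsilon_{Qb}\operatorname{curl}_Qv, \tag{12}$$

$$\operatorname{div}v(r)=\frac1{\mu(r)}\Big(\sum_{b^-=r}\omega_bv_b-\sum_{b^+=r}\omega_bv_b\Big),\qquad \operatorname{curl}_Qv=\sum_{b\in Q}\varepsilon_{Qb}v_b .$$

Here $\varepsilon_{Qb}=+1$ on one of the two forward paths around $Q$ and $-1$ on the other. Four properties of $H$ are needed.

First, $H\nabla f=\nabla Lf$, because $\operatorname{div}\nabla f=Lf$ and $\operatorname{curl}\nabla f=0$. In particular, $Hx=\lambda x$.

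Second, the matrix $\omega_bH_{bb'}$ is symmetric. For finitely supported $v$ and $v'$,

$$\sum_b\omega_bv'_b(Hv)_b=-\sum_r\mu\,\operatorname{div}v'\operatorname{div}v-\sum_Qw_Q\operatorname{curl}_Qv'\operatorname{curl}_Qv . \tag{13}$$

Third, $H_{bb'}\ge0$ for $b'\ne b$, since this entry is the rate at which $b'$ appears in the image of $b$. By (12), it is positive for opposite sides of a square. It is also positive for consecutive bonds of a forward path that lie in no common square.

Fourth, $H$ is irreducible modulo the shift. Take two bonds of junction $i$, shifted so that their lower ends $r,r'$ satisfy $r_i=r'_i$. A forward path from $r$ to $r\vee r'$ does not use junction $i$. Each of its points $r''$ has $r''+\mathbf e_i=r''\vee(r+\mathbf e_i)\in X$. The same holds starting from $r'$, so the two bonds are connected through opposite sides of squares.

Suppose now that a nonempty proper set $I$ of junctions is disconnected from the others. Then two consecutive bonds, one from $I$ and one not, always lie in a square and can be interchanged. Reordering a forward path from $h$ to $h+n\mathbf 1$ gives $h+n\sum_{i\in I}\mathbf e_i\in X$ for every $n$. This contradicts the finiteness in (a).

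There are finitely many routes modulo the shift. By the Perron–Frobenius theorem, the route generator has a nonzero nonnegative left eigenvector $\nu$ with multiplier $e^Az$. Its sum over the routes based at $h$ is a left eigenvector of $L$. By (2), this sum divided by $\mu$ is a nonnegative eigenfunction with multiplier $z$. The eigenvalue is therefore $\lambda(s)$, and after normalization $\nu=\mu(h)\varphi(h)\pi_h$ on the routes based at $h$.

Let $\Theta_b$ be the sum of $\nu$ over the routes containing $b$. It is a left eigenvector of $H$ with eigenvalue $\lambda$. By symmetry, $\Theta/\omega$ is a nonnegative right eigenvector with multiplier $z$. By irreducibility, it is positive and its eigenvalue is simple. Hence $\omega x=C\Theta$, where $C>0$ because $x$ sums to $\varphi(h)$ along a route.

Finally, compare the net outflows at $h$. That of $\omega x$ is $\lambda\mu\varphi/(z-1)$. That of $\Theta$ is the weight of the routes starting at $h$ minus the weight of those ending there, namely $\mu\varphi(1-\tilde z)$. By (8), $C=R$. This proves (10).

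We turn to the first relation in (9). Let $s\ne0,-A$, and use (10) both at $s$ and at $-A-s$. For functions $F(h,b)$ invariant under a simultaneous shift, define

$$\langle F\rangle_1={\sum_h}'p(h)\sum_b\tilde\pi_h(b)\frac{x_b}{\varphi(h)}F,\qquad \langle F\rangle_2={\sum_h}'p(h)\sum_b\pi_h(b)\frac{\tilde x_b}{\tilde\varphi(h)}F . \tag{14}$$

On each route, both $x_b/\varphi(h)$ and $\tilde x_b/\tilde\varphi(h)$ are probability distributions. Both averages therefore give $h$ the distribution $p$ modulo the shift. By (10), both give $b$ the distribution $\omega_bx_b\tilde x_b/R$. Put

$$U=\ln\frac{x_b/\varphi(h)}{\tilde x_b/\tilde\varphi(h)},\qquad Y=(b^-)_1-h_1 .$$

Nonnegativity of the relative entropy on each route gives $\langle U\rangle_1\ge0\ge\langle U\rangle_2$.

Both $x/\tilde x$ and $\varphi/\tilde\varphi$ have multiplier $e^{2s+A}$. Thus $U-(2s+A)Y$ is a shift-invariant function of $b$ minus a shift-invariant function of $h$. Its two averages coincide, so

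$$\langle U\rangle_1-\langle U\rangle_2=(2s+A)\big(\langle Y\rangle_1-\langle Y\rangle_2\big). \tag{15}$$

Let $a$ be the bond of junction 1 on the route. Then $Y=1$ on the bonds following $a$, and $Y=0$ on the rest. The sum of $x_b$ over the former is $[z\varphi(h)-\varphi(a^+)]/(z-1)$. Using (10) and $R(z-1)(\tilde z-1)=-\lambda$, we obtain

$$\langle Y\rangle_1=\frac z{z-1}+\frac1\lambda{\sum_{a\in1}}'\omega_a\varphi(a^+)\nabla_a\tilde\varphi,\qquad \langle Y\rangle_2=\frac{\tilde z}{\tilde z-1}+\frac1\lambda{\sum_{a\in1}}'\omega_a\tilde\varphi(a^+)\nabla_a\varphi . \tag{16}$$

By (5), the first sum minus the second is $-\lambda'$. Hence

$$\langle Y\rangle_1-\langle Y\rangle_2=\frac z{z-1}+\frac{\tilde z}{1-\tilde z}-\frac{\lambda'}\lambda=-\frac{\partial\ln R}{\partial s},$$

and (15) becomes

$$(2s+A)\,\frac{\partial\ln R}{\partial s}=\langle U\rangle_2-\langle U\rangle_1\le0 . \tag{17}$$

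It follows that $R(0)=R(-A)>0$, and the inequality extends to these two points by continuity.

For the second relation in (9), vary the rates while keeping (a)–(c). Put $\alpha_b=\delta\ln c_i^+(b^-)$ and $\alpha'_b=-\delta\ln c_i^-(b^+)$. By (2), the sum of $\alpha_b+\alpha'_b$ along any route is $\delta A$. At fixed $s\ne0,-A$, first-order perturbation theory gives

$$\delta\lambda={\sum_b}'\omega_b\nabla_b\varphi\,\big[\alpha_b\tilde\varphi(b^-)+\alpha'_b\tilde\varphi(b^+)\big]. \tag{18}$$

By (8), $\delta\ln R=\delta\lambda/\lambda-\tilde z\,\delta A/(1-\tilde z)$. Substituting (10) into (18), we find

$$\delta\ln R={\sum_h}'p(h)\sum_b\pi_h(b)\big[\alpha_b\,\xi_h(b^-)+\alpha'_b\,\xi_h(b^+)\big],\qquad \xi_h(r)=\frac{\tilde\varphi(r)-\tilde\varphi(h+\mathbf 1)}{\tilde\varphi(h)-\tilde\varphi(h+\mathbf 1)} . \tag{19}$$

Since $\tilde x_b>0$, the function $\xi_h$ decreases from $1$ to $0$ along every route based at $h$. Under (d), $\alpha_b,\alpha'_b\ge0$ when $\delta A\ge0$, so $0\le\delta\ln R\le\delta A$. The excluded values of $s$ again follow by continuity. This completes the proof of (9).

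It remains to bound $\lambda$ from below. A uniform ring with $m$ steps, current $j$ and affinity $A$ has the generating function

$$\lambda_m(s)=jm\,\Lambda\Big(\frac A{2m},\frac sm\Big),\qquad \Lambda(y,u)=\frac{\cosh(u+y)-\cosh y}{\sinh y}. \tag{20}$$

The function $\Lambda$ is jointly convex for $y>0$. Its Hessian has nonnegative diagonal entries and determinant $(\cosh u-1)(\cosh(u+2y)-1)/\sinh^4y$.

Fix $s_0\ge0$, with eigenfunctions $\varphi_0,\tilde\varphi_0$ and flow $J$ given by (5). Put $y_b=\frac12\nabla_b\ln(\varphi_0/\tilde\varphi_0)$ and $u_b=\nabla_b\ln(\varphi/\varphi_0)$. The positivity proved with (10) shows that $\varphi_0$ is nondecreasing and $\tilde\varphi_0$ is strictly decreasing. Hence $y_b>0$ and $J_b>0$ on every bond. Averaging $L\varphi/\varphi-L\varphi_0/\varphi_0$ with the weight $\mu\varphi_0\tilde\varphi_0$ gives

$$\lambda(s)-\lambda(s_0)={\sum_b}'J_b\,\Lambda(y_b,u_b).$$

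The flow $J$ has zero divergence and carries $\lambda'(s_0)$ through each junction. The weights $J_b/(M\lambda'(s_0))$ therefore sum to one, and they give $y_b$ and $u_b$ the means $(s_0+A/2)/M$ and $(s-s_0)/M$. By Jensen's inequality,

$$\frac{\lambda(s)-\lambda(s_0)}{\lambda'(s_0)}\ge\frac{\lambda_M(s)-\lambda_M(s_0)}{\lambda_M'(s_0)} . \tag{21}$$

At $s_0=0$ this has the form of the bound in [5], and it coincides with that bound for the four-state double dot. For larger chains, the greatest cycle length per electron that enters [5] is replaced by $M$.

Note that $\lambda_1(s)=R(0)(z-1)(1-\tilde z)$. By (9), $R(s)\le R(0)$ where $\lambda_1>0$, and $R(s)\ge R(0)$ where $\lambda_1<0$. Combining (9) with (21), taken once at $s_0=0$ and once at $s=0$, gives

$$\lambda_M(s)\le\lambda(s)\le\lambda_1(s)\quad(s\in\mathbb R),\qquad\quad \frac{\lambda_M'}{\lambda_M}\le\frac{\lambda'}{\lambda}\le\frac{\lambda_1'}{\lambda_1}\quad(s>0). \tag{22}$$

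## 4. Time needed to transfer a given charge. Influence of the voltage and application to the double dot

For the uniform ring, define $\Delta_m(N,\overline T)=\sup_s[Ns-\overline T\lambda_m(s)]$. With $\tau=j\overline T/N$, direct maximization gives

$$\Delta_m=Nm\,\Phi\Big(\frac A{2m},\tau\Big),\qquad \Phi(a,\tau)=\operatorname{arsinh}\frac{\sinh a}\tau-a+\tau\coth a-\sqrt{1+\frac{\tau^2}{\sinh^2a}} . \tag{23}$$

The maximizing $s$ exceeds $-A/2$, and it is nonnegative exactly when $\tau\le1$.

First let $T$ be the time of *complete transfer*, the first time at which $h(t)\ge h(0)+N\mathbf 1$. For $s\ge0$ the function $\varphi$ is nondecreasing, so (6) gives $Z_\gamma\le e^{-Ns}$. By (7) and (22), every modification of the process satisfies

$$\Delta\ge\Delta_1(N,\overline T)\qquad\text{if }\ \overline T\le N/j . \tag{24}$$

This is the first inequality in (1). The second follows because $\Phi$ and $\partial_\tau\Phi$ vanish at $\tau=1$, while

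$$\partial_\tau^2\Phi=\tau^{-2}\big(1+\tau^2/\sinh^2a\big)^{-1/2}\ge\tau^{-2}\tanh a\qquad(\tau\le1).$$

For the unmodified process, (24) gives $\langle T\rangle\ge N/j$. Markov's inequality also gives $P(T\le t)\le e^{-\Delta_1(N,t)}$ for $t\le N/j$.

Now let $T$ be the time at which one junction $k$ first passes $N$ electrons, as in [1, 2]. Let $K$ be the largest coordinate difference between two allowed states with the same $h_k$. Then $h(T)$ lies between $h(0)+(N-K)\mathbf 1$ and $h(0)+(N+K)\mathbf 1$. Since $\varphi$ is monotone, (6) gives

$$|\ln Z_\gamma+Ns|\le K|s|,\qquad\gamma=\lambda(s),\quad s>-A/2 . \tag{25}$$

For $N>K$ and any initial distribution, the ensemble $P_\gamma$ therefore satisfies

$$\min_{|n-N|\le K}\Delta_1(n,\overline T_\gamma)\ \le\ \Delta\ \le\ \max_{n=N\pm K}\Delta_M(n,\overline T_\gamma), \tag{26}$$

where $n$ is real. The upper bound follows from equality in (7), together with (25) and $\lambda\ge\lambda_M$. For the lower bound, use (7) with the maximizer of $\Delta_1(N-K,\overline T)$ if $j\overline T\le N-K$, and with that of $\Delta_1(N+K,\overline T)$ if $j\overline T\ge N+K$. Between these values the minimum is zero. The lower bound thus holds for every $P'$.

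For the middle junction of the four-state double dot, $M=3$ and $K=1$. Moreover, this junction has only one bond modulo the shift. If the clock is started just after a forward jump through such a junction, then $h(T)=h(0)+N\mathbf 1$. The two definitions of $T$ coincide, and one may put $K=0$. In this case $Z_\gamma=e^{-Ns}$, $T_0=N/j$ and $\overline T_\gamma=N/\lambda'(s)$ exactly. For every $N\ge1$,

$$N\,\Phi\Big(\frac A2,\frac{\overline T_\gamma}{T_0}\Big)\ \le\ \Delta\ \le\ NM\,\Phi\Big(\frac A{2M},\frac{\overline T_\gamma}{T_0}\Big). \tag{27}$$

In the same case, the average can be bounded at fixed $\gamma>0$. Let $s_m>0$ solve $\lambda_m(s_m)=\gamma$. By (22), $s_1\le s\le s_M$. The ratio

$$\frac{\lambda_m'}{\lambda_m}=\frac1{2m}\Big[\coth\frac s{2m}+\coth\frac{s+A}{2m}\Big]$$

decreases with $s>0$. The second part of (22) then gives $\lambda_M'(s_M)\le\lambda'(s)\le\lambda_1'(s_1)$, that is,

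$$T^{(1)}_\gamma\le\overline T_\gamma\le T^{(M)}_\gamma,\qquad T^{(m)}_\gamma=T_0\left[1+\frac{2\gamma}{mj}\coth\frac A{2m}+\frac{\gamma^2}{m^2j^2}\right]^{-1/2}. \tag{28}$$

Expression (12) of [1] is the member of this family with a fitted affinity and $m=\sqrt{C_1/C_3}\approx1.45$, where $C_1$ and $C_3$ are charge cumulants. Relation (28) replaces that approximation by two exact bounds.

Consider next the influence of the voltage, for an arbitrary chain satisfying (a)–(d). Integrating the second relation in (9) from $A_1$ to $A_2>A_1$ gives, for $s>0$,

$$\frac{1-e^{-s-A_2}}{1-e^{-s-A_1}}\le\frac{\lambda(s;A_2)}{\lambda(s;A_1)}\le\frac{e^{s+A_2}-1}{e^{s+A_1}-1}. \tag{29}$$

As $s\to0$, the middle term becomes $j(A_2)/j(A_1)$. Now let $A_1\to0$, and put $D=dj/dA|_{A=0}$. For the time of complete transfer,

$$D(1-e^{-A})\le j\le D(e^A-1),\qquad\quad \langle T\rangle\ge\frac N{D\,(e^{\Sigma/N}-1)}, \tag{30}$$

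where $\Sigma=NA$ is the entropy produced by the passage of $N$ electrons. Since $\Phi$ decreases for $\tau\le1$, one may also replace $j$ by $D(e^A-1)$ in (1). The linear conductance alone then limits the combined effect of the voltage and of any further control.

The right side of (29) is largest at $s=0$, where it equals $\eta=(e^{A_2}-1)/(e^{A_1}-1)$. For $K=0$, inverting $\lambda$ gives

$$Z_\gamma(A_1)\le Z_\gamma(A_2)\le Z_{\gamma/\eta}(A_1),\qquad\gamma>0 . \tag{31}$$

Thus the whole *FPT*, compared through its Laplace transform, is shortened by at most the factor $\eta$. For $K>0$, the same comparison holds for $\lim_{N\to\infty}N^{-1}\ln Z_\gamma$, by (25).

The bounds cannot be improved under (a)–(d). Multiply both rates of junction $k$ by a small number $\epsilon$, which preserves the assumptions. The states with fixed $h_k$ are connected without using that junction, through their maxima. First-order perturbation theory then gives

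$$\lambda(s)=\epsilon\big[\bar c^+(e^s-1)+\bar c^-(e^{-s}-1)\big]+O(\epsilon^2).$$

Here $\bar c^\pm$ are the averages of $c_k^\pm$ with the weight $\mu$ at fixed $h_k$, and $\bar c^+=e^A\bar c^-$. Hence $\lambda/j\to\lambda_1/j$. With the middle junction of the double dot as junction $k$, equality is approached in (24) and on the left of (27) and (28).

If the voltage acts only on the forward rates of this junction, the upper bounds on $\lambda$ and $j$ in (29) and (30) are approached. If it acts only on the backward rates, the lower bounds are approached. Equality on the right of (27) and (28) holds for a chain with at most one excess electron and identical rates at all junctions.

Cooperativity cannot be omitted. In the double dot, multiply the four rates into and out of the charge state $(1,1)$ by $\epsilon$. Assumptions (a) and (b) still hold. The other three states form a ring with some current $j_r>0$. As $\epsilon\to0$, the system spends a fraction of time tending to some $\vartheta\in(0,1)$ in this ring, so $j\to\vartheta j_r$. Forbidding entry into $(1,1)$ gives $\tau\to\vartheta$ at an entropy change $\Delta=O(\epsilon N)$. This violates (24).

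Table 1 shows the width of the interval (27). It uses $N=10$ and the value $A/2=0.522$ listed in [1] for $V_b=90\ \mu V$. The device of [2] does not satisfy detailed balance exactly, so the table describes an isothermal double dot with this affinity and is not an experimental test.

| $\tau=\overline T_\gamma/T_0$ | 0.25 | 0.5 | 0.8 | 2 |
|---|---|---|---|---|
| Lower bound on $\Delta$ in (27) | 4.23 | 1.10 | 0.117 | 1.24 |
| Upper bound on $\Delta$ in (27), $M=3$ | 5.55 | 1.28 | 0.129 | 1.30 |

Table 1. Entropy change required for a given average *FPT*, evaluated from (23). The values apply to any rates satisfying (a)–(c).

## 5. Conclusion

For cooperative chains of tunnel junctions, the dependence of the average *FPT* on the entropy change lies between two explicit curves. One belongs to a single junction and the other to a uniform ring. The first gives a speed limit that depends only on the current and the voltage, and it holds for complete transfer at every threshold and from every initial state. For the double dot of Table 1, the least entropy change that halves the average *FPT* lies between $1.10$ and $1.28$, whatever the individual rates.

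The influence of the voltage is limited by the ideal diode law, both for the average *FPT* and for its Laplace transform. The size of the chain does not enter, because in (19) the changes of the rates are summed along one route only.

The derivation requires a common temperature, sequential tunneling and condition (3). Cotunneling, unequal temperatures and rates that are not monotone in the energy gain are not covered.

Data Availability Statement: No datasets were generated. The entries of Table 1 are values of formula (23).
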